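\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\rr}{\mathfrak{r}}
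\newcommand{\TT}{\mathsf{T}}
\newcommand{\van}{\mathrm{van}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sEnd}{\mathscr{E}\mathit{nd}}
\DeclareMathOperator{\sExt}{\mathscr{E}\mathit{xt}}

\title{\bf Infinitely many transversal $\rm G_2$-instantons\\ over twisted connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the gluing theorem of S\'a Earp and Walpuski applies infinitely often to a twisted connected sum, provided that one building block comes from a semi-Fano $3$-fold and its blow-up curve avoids a null set. The other block and the matching are arbitrary. For every rank $r\geq3$ we obtain irreducible unobstructed $\rm G_2$-instantons, for long necks, on infinitely many $\PP U(r)$-bundles over the same $7$-manifold. They come from transverse Lagrangian intersections in K3 moduli spaces of arbitrarily large dimension, and the intersection points are dense in one of the two Lagrangians. The bundles are built from line bundles on Noether--Lefschetz surfaces by a relative Lazarsfeld--Mukai construction.
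\end{abstract}

\tableofcontents

\section{Introduction}

S\'a Earp and Walpuski \cite{SEW} showed how to glue a $\rm G_2$-instanton over a twisted connected sum from holomorphic bundles on its two building blocks. To our knowledge, their hypotheses have been verified in the literature for two matchings, both in rank $2$ (see also the survey \cite{SE}). In Walpuski's example \cite{Wal} the bundles are rigid on the K3 cross-section. In the example of Menet, Nordstr\"om and S\'a Earp \cite{MNS} the K3 moduli space is a surface, and the blow-up curve of one block is chosen so that two curves in it cross transversely. Both examples need a non-zero class common to the two polarising lattices, which the mass-produced sums of \cite{CHNP2} do not have.

We replace this single transversal example by a density theorem. It holds for every matching that involves a semi-Fano $3$-fold, and in every rank $r\geq 3$.

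\subsection{\texorpdfstring{$\rm G_2$}{G2}-instantons over twisted connected sums}

A connection on a $7$-manifold with a torsion-free $\rm G_2$-structure $\phi$ is a \emph{$\rm G_2$-instanton} if the wedge product of its curvature with $*\phi$ vanishes. A matching $\rr:S_+\to S_-$ of building blocks $(Z_\pm,S_\pm)$ with K\"ahler classes $\kk_\pm$ (Section \ref{sec:blocks}) determines a closed $7$-manifold $X$ with torsion-free $\rm G_2$-structures $\phi_T$, indexed by a large neck length $T$ \cite{Kov,CHNP2}.

A holomorphic bundle $F$ on a block $(Z,S)$ is \emph{asymptotically stable} if $F|_S$ is slope-stable, and \emph{inelastic} if $H^1(Z,\sEnd_0(F)(-S))=0$.

\begin{thm}[S\'a Earp--Walpuski \cite{SEW}]\label{thm:SEW}
Let $F_\pm\to Z_\pm$ be asymptotically stable and inelastic bundles of rank $r$. Assume the following.
\begin{description}
\item[Compatibility] A lift of $\rr$ identifies the ASD instantons on $F_+|_{S_+}$ and $F_-|_{S_-}$.
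\item[Transversality] Under this identification, the images of $H^1(Z_\pm,\sEnd_0(F_\pm))$ in the tangent space to the ASD moduli space intersect trivially.
\end{description}
Then, for all large $T$, the $\PP U(r)$-bundle over $(X,\phi_T)$ glued from $F_\pm$ carries an irreducible unobstructed $\rm G_2$-instanton.
\end{thm}

The moduli space of asymptotically stable inelastic bundles on $Z_\pm$ is smooth. By an observation of Tyurin, restriction immerses it as a complex Lagrangian in the moduli space over $S_\pm$ \cite[\S1]{SEW}. The two Lagrangians are holomorphic for different complex structures, which is why their intersections are hard to find.

\subsection{Gluing Lazarsfeld--Mukai bundles}

Throughout, $Y_+$ is a semi-Fano $3$-fold of the kind used in \cite{CHNP2,MNS}: $H^3(Y_+,\Z)$ is torsion-free and a generic anticanonical pencil has smooth base locus. We fix a smooth $S_+\in|{-K_{Y_+}}|$ and a very ample divisor $H$ on $Y_+$, and put $d=H^2\cdot S_+$. \emph{Almost every} point of a manifold means every point outside a countable union of real-analytic submanifolds of positive codimension.

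\begin{thm}\label{thm:main}
Let $(Z_-,S_-)$ be any building block and $\rr:S_+\to S_-$ any matching. There is an integer $m_0$ such that the following holds for almost every curve $\sC\in|{-K_{Y_+}}|_{S_+}|$, with $Z_+=\Bl_\sC Y_+$, and for all $r\geq3$ and $m\geq m_0$. Let $\cM_-$ be the moduli space of asymptotically stable inelastic bundles on $Z_-$ whose restriction to $S_-$ has
\begin{equation}\label{eq:type}
(\rk,c_1,c_2)=\bigl(r,\ 0,\ r(1+\tfrac12m^2d)\bigr).
\end{equation}
\begin{enumerate}
\item The space $\cM_-$ is non-empty, of dimension $1+\frac12r^2m^2d$.
\item For every non-empty open subset $O\subset\cM_-$, in the classical topology, there are infinitely many pairs $F_\pm\to Z_\pm$ with $F_-\in O$ which satisfy all the hypotheses of Theorem \ref{thm:SEW} and whose $\PP U(r)$-bundles over $X$ are pairwise non-isomorphic.
\end{enumerate}
\end{thm}

In particular, for each $r\geq3$, the number of $\PP U(r)$-bundles over $(X,\phi_T)$ that carry an irreducible unobstructed $\rm G_2$-instanton tends to infinity with $T$. This remains true when the charge on the K3 surface is fixed as in \eqref{eq:type}. The theorem applies to the matchings of \cite{MNS} and \cite{Wal} and to all the semi-Fano matchings of \cite{CHNP2}. Neither the matching nor $Z_-$ is perturbed.

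\begin{rmk}
One would like the same conclusion for every pair of blocks, every rank $r\geq2$ and every large charge. We do not prove this. Our method needs the special charges \eqref{eq:type}, for which the K3 moduli space is birationally fibred by Jacobians. It needs $r\geq3$, and a generic $\sC$, to make the sheaves $F_+$ locally free. Note also that the neck length required by Theorem \ref{thm:SEW} depends on the pair $F_\pm$.
\end{rmk}

\subsection{Survey of the proof of Theorem \ref{thm:main}}

Let $\cM$ be the moduli space of $\kk_+$-stable bundles of type \eqref{eq:type} on $S_+$. It is hyper-K\"ahler, with K\"ahler form $\omega_I$ and holomorphic symplectic form $\omega_J+i\omega_K$. Write $\disc(F)=2rc_2(F)-(r-1)c_1(F)^2$. The main step makes no reference to the second block.

\begin{thm}\label{thm:key}
Let $r\geq3$, and let $rm$ exceed a constant depending only on $(Y_+,S_+,H)$. Let $L\subset\cM$ be a non-empty real-analytic submanifold, not necessarily closed, which is Lagrangian for both $\omega_I$ and $\omega_K$. Then for almost every $\sC$ there is a sequence of inelastic bundles $F_j\to\Bl_\sC Y_+$ such that $F_j|_{S_+}\in L$, the image of $H^1(\sEnd_0(F_j))$ is transverse to $L$, and $\disc(F_j)\cdot\kk_+\to\infty$.
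\end{thm}

\begin{itemize}
\item In Section \ref{sec:bundles} we construct $F_-$ by smoothing a sum of ideal sheaves. We then describe a general point of $\cM$ by a curve $\Gamma\subset S_+$ with a line bundle $A$, following Lazarsfeld \cite{Laz}. A bundle $F_+$ results when $A$ extends to a surface $\Sigma\supset\Gamma$ and stays non-special and globally generated on every curve of the anticanonical pencil.

\item Section \ref{sec:extension} treats the extension of $A$ as a Noether--Lefschetz problem for the pair $(\Sigma,\Gamma)$. As in Green's density criterion and in Voisin's work \cite{Voi}, whose estimates we use, we first solve it with real cohomology classes. A monodromy argument shows that these solutions are non-degenerate relative to $L$.

\item In Section \ref{sec:free} we show that, for a line bundle on $\Sigma$ with large Chern class, the bad anticanonical curves have codimension at least two. After rescaling, this becomes a consequence of Ax's theorem.

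\item In Section \ref{sec:proof} we approximate a real solution by integral ones, using Kronecker's theorem, and deduce Theorems \ref{thm:key} and \ref{thm:main}.
\end{itemize}

\section{Building blocks and anticanonical pencils}

\subsection{Building blocks and matchings}\label{sec:blocks}

A \emph{building block} is a smooth projective $3$-fold $Z$ with a morphism $f:Z\to\PP^1$ whose fibre $S=f^{-1}(\infty)$ is a smooth anticanonical K3 surface. One requires that $-K_Z$ and the image of $H^2(Z,\Z)\to H^2(S,\Z)$ be primitive, and that $H^3(Z,\Z)$ be torsion-free. Such a $Z$ is simply connected, and $H^i(\cO_Z)=0$ for $i>0$ \cite[\S5.1]{CHNP1}. A smooth projective $3$-fold is \emph{semi-Fano} if $-K$ is nef and big and the morphism to its anticanonical model contracts no divisor.

Consider two $3$-folds with anticanonical K3 surfaces $S_\pm$ and K\"ahler classes $\kk_\pm$, scaled so that $S_\pm$ have equal volume. A \emph{matching} is a diffeomorphism $S_+\to S_-$ under which each $\kk_\pm|_{S_\pm}$ has type $(2,0)+(0,2)$ on the other surface. As in \cite[\S6]{CHNP2}, we represent it by a hyper-K\"ahler rotation, which exchanges $\omega_I$ with $\omega_J$ and reverses $\omega_K$.

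From now on $Y=Y_+$ and, except in Section \ref{sec:minus}, $S=S_+=\{s=0\}$. Put $P=|{-K_Y}|$ and denote its members by $S_t=\{s_t=0\}$. Since $H^1(\cO_Y)=0$, the curves $\sC\in|{-K_Y}|_S|$ correspond to the lines $\ell\subset P$ through $S$. If $\sC$ is smooth, then $\Bl_\sC Y\subset Y\times\ell$ is a building block \cite[Proposition 3.15]{CHNP2}. The class $\kk_++[S]$ on it is K\"ahler and restricts to $\kk_+|_S$, so a matching for $Y$ is also one for the block. We denote this class by $\kk_+$ as well.

\subsection{Pencils with mild singularities}

Call $\ell$ \emph{admissible} if $\sC$ is smooth and every $S_t$, $t\in\ell$, has isolated singularities.

\begin{lemma}\label{lem:admissible}
A general line $\ell\subset P$ through $S$ is admissible.
\end{lemma}

\begin{proof}
A smooth connected curve of positive genus on a K3 surface moves without base points. Hence our assumption on $Y$ implies that $P$ defines a morphism $\varphi$, and this contracts no divisor. So a general $\sC$ is smooth.

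By Sard's theorem, the locus $Y_p$ where $d\varphi$ has rank $p$ has dimension at most $\max(p,1)$. The members of $P$ singular at a given point of $Y_p$ have codimension $p+1$. If $Y_0$ is finite, the pairs $(t,y)$ with $y\in\operatorname{Sing}S_t$ therefore form a set of dimension less than $\dim P$. The members with non-isolated singularities then have codimension at least two, as required.

Suppose that $Y_0$ contains a curve $\gamma$, and let $\mathfrak b$ be the base ideal of the members through $\gamma$. Its zero set is a fibre of $\varphi$. It vanishes to order at least two along $\gamma$, and hence so does the multiplier ideal $\cI$ of $\mathfrak b^{3/2}$. Nadel vanishing gives $H^1(\cI(-K_Y))=0$. On the other hand, $Y$ is a small resolution of a Gorenstein terminal $3$-fold, and the preimage of a general hypersurface through a point of the latter is normal \cite[Theorem 1.14]{Reid}. So near the fibre there is a section of $-K_Y$ vanishing to order exactly one along $\gamma$. Its class modulo $\cI$ lifts to a global section, which again vanishes to order one along $\gamma$. This is a contradiction.
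\end{proof}

A surface $\Sigma\in|nH|$ is \emph{adapted} to $\ell$ if it is smooth, is transverse to $S$ and to $\sC$, and every curve $\Gamma_t=\Sigma\cap S_t$, $t\in\ell$, is integral and smooth except for at most one node. This is an open condition on $(\Sigma,\ell)$.

\begin{lemma}\label{lem:adapted}
If $\ell$ is admissible and $n\geq3$, a general $\Sigma\in|nH|$ is adapted to $\ell$.
\end{lemma}

\begin{proof}
A general $\Sigma$ misses the finitely many singular points of the members of $\ell$. For each $t$, two singular points on $\Gamma_t$, or one degenerate singular point, impose two conditions on $\Sigma$, because $nH$ is $3$-jet ample. So for general $\Sigma$ each $\Gamma_t$ has at worst one node. If $\Gamma_t=\Gamma_1+\Gamma_2$, then $\Gamma_1\cdot\Gamma_2\leq1$ and $\Gamma_i^2\geq n-1$ on $S_t$, which contradicts the Hodge index theorem.
\end{proof}

\section{Bundles over building blocks}\label{sec:bundles}

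\subsection{Construction of \texorpdfstring{$F_-$}{F-} over an arbitrary block}\label{sec:minus}

Smoothing sheaves that are singular along rational curves is a familiar way to produce bundles on Fano $3$-folds. For higher rank bundles on Fano $3$-folds of Picard rank one, and the stability of their K3 restrictions, see \cite{CF}.

\begin{prop}\label{prop:minus}
Let $(Z,S)$ be a building block with a K\"ahler class. There is an $e_0$ such that, for all $r\geq3$ and $e\geq e_0$, there is an asymptotically stable inelastic bundle on $Z$ of rank $r$ with $c_1=0$ and $c_2\cdot S=re$.
\end{prop}

\begin{proof}
A simply connected projective manifold with $-K$ nef is the product of a rationally connected one and one with trivial canonical bundle \cite{CH}. Since $H^i(\cO_Z)=0$ for $i>0$, the block $Z$ is rationally connected. Hence $H_2(Z,\Z)$ is generated by rational curves \cite{Voi,TZ} and, by smoothing combs, by very free ones \cite[II.7]{Kol}. As $[S]$ is primitive, the degrees of very free curves against $S$ are positive integers with greatest common divisor $1$.

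General deformations of such curves are embedded, mutually disjoint and transverse to $S$ \cite[II.3]{Kol}. For large $e$ we can thus find disjoint curves $W_i$, indexed by $i\in\Z/r$, each a disjoint union of smooth rational curves with ample normal bundle, and each meeting $S$ transversely in $e$ points. Fix $p_i\in W_i\cap S$.

Let $\cE_0=\bigoplus\cI_{W_i}$. It has homological dimension one, and $\sEnd(\cE_0)$ is a sum of copies of $\cO_Z$ and of the $\cI_{W_i}$. Moreover
\[
\sExt^1(\cI_{W_i},\cI_{W_i})=N_{W_i},\qquad \sExt^1(\cI_{W_i},\cI_{W_j})=\det N_{W_i}\quad(j\neq i).
\]
Therefore $H^2(\sEnd(\cE_0))=H^1(\sExt^1(\cE_0,\cE_0))=0$. So $\Ext^2(\cE_0,\cE_0)=0$, and every section of $\sExt^1(\cE_0,\cE_0)$ is induced by a deformation $\cE_\epsilon$ over a disc.

Choose a section whose diagonal components vanish and whose components $a_{ij}\in H^0(\det N_{W_i})$, $j\neq i$, have no common zero, with only $a_{i,i+1}$ non-zero at $p_i$. This is possible because $r-1\geq2$. Near a point of $W_i=\{x=y=0\}$, the sheaf $\cE_\epsilon$ is the cokernel of a map $\cO\to\cO^{r+1}$ whose last $r-1$ entries are $\epsilon(a_{ij}+O(\epsilon))$. Hence $\cE_\epsilon$ is locally free for small $\epsilon\neq0$. By semicontinuity $H^2(\sEnd(\cE_\epsilon))=0$, so $\cE_\epsilon$ is inelastic by Serre duality.

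Suppose that no $\cE_\epsilon|_S$ is stable. Since $\Pic S$ is countable, there are $0<p<r$ and a line bundle $M$ of non-negative degree such that $H^0(\Lambda^p\cE_\epsilon|_S\otimes M^{-1})\neq0$ for uncountably many $\epsilon$. The direct image of this family on the disc then has positive rank. Take a non-torsion section, restrict it to $S^\circ=S\setminus\bigcup W_i$, and divide by the largest possible power of $\epsilon$. At $\epsilon=0$ we obtain
\[
0\neq w\in H^0(S^\circ,M^{-1})\otimes\Lambda^p\CC^r.
\]
By Hartogs' theorem $M$ is trivial and $w\in\Lambda^p\CC^r$.

As $w$ extends to first order, it is annihilated by the Kodaira--Spencer class in $H^1(S^\circ,\cO)\otimes\mathfrak{gl}_r$. On a punctured neighbourhood of $p_i$, that class is a non-zero multiple of the Koszul class $[1/xy]$ times the elementary matrix $E_{i+1,i}$. These matrices generate $\mathfrak{sl}_r$, which has no invariants in $\Lambda^p\CC^r$. This is a contradiction.
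\end{proof}

\subsection{The moduli space of stable bundles on \texorpdfstring{$S_+$}{S+}}

Put $n=rm$. A curve in $|nH|_S|$ has genus $g=1+\frac12n^2d$, and $\dim\cM=2g$.

\begin{defi}
A torsion-free sheaf $A$ of rank one on an integral curve, with $\chi(A)=r$, is \emph{regular} if it is globally generated and $H^1(A)=0$. Otherwise it is \emph{irregular}.
\end{defi}

Regularity is an open condition in flat families. Let $\cJ$ be the manifold of pairs $(\Gamma,A)$, where $\Gamma\in|nH|_S|$ is smooth and $A\in\Pic^{g-1+r}(\Gamma)$, and let $\pi(\Gamma,A)=\Gamma$. For regular $A$, define the Lazarsfeld--Mukai bundle $E$ by
\begin{equation}\label{eq:LM}
0\to E\to H^0(A)\otimes\cO_S\to A\to0 .
\end{equation}
It has $c_1=-nH$ and $c_2=g-1+r$, so $F_{\Gamma,A}=E(mH)$ is of type \eqref{eq:type}.

\begin{prop}\label{prop:jac}
The map $(\Gamma,A)\mapsto F_{\Gamma,A}$ identifies an open subset of $\cJ$ with the complement $\cM^\circ$ of a nowhere dense analytic subset of $\cM$. The vertical tangent space $H^1(\cO_\Gamma)$ is Lagrangian for $\omega_J+i\omega_K$, and its pairing with the tangent space $H^0(K_\Gamma)$ of the base is a non-zero multiple of Serre duality.
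\end{prop}

\begin{proof}
From \eqref{eq:LM} we get $H^0(E)=H^1(E)=0$. Dualising, we see that $G=E^*=F^*(mH)$ has the following property:
\begin{itemize}
\item[$(*)$] $H^1(G)=H^2(G)=0$, and $H^0(G)\otimes\cO_S\to G$ is injective with cokernel a line bundle $B$ on a smooth curve.
\end{itemize}
Here $B=K_\Gamma\otimes A^{-1}$. Conversely, if $F\in\cM$ and $F^*(mH)$ satisfies $(*)$, then dualising gives back \eqref{eq:LM} with $A$ regular. Both constructions work in families. So we obtain an open embedding whose image is defined by the Zariski open condition $(*)$.

Every $F\in\cM$ stays stable for general polarisations near $\kk_+|_S$. For such a polarisation, the stack of Gieseker semistable sheaves of type \eqref{eq:type} is normal and irreducible (\cite[Theorem 3.18]{Yos}, \cite[Proposition 3.11 and Theorem 4.4]{KLS}). It therefore suffices to find one semistable $G$ satisfying $(*)$.

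Take general curves $C_1,\dots,C_r\in|mH|_S|$ and general divisors $\xi_i\subset C_i$ of degree $g(C_i)=1+\frac12m^2d$. Then $B_i=K_{C_i}(-\xi_i)$ has $h^0=0$ and $h^1=1$. The semistable sheaf $\bigoplus\cI_{\xi_i}(mH)$ is the universal extension
\[
0\to H^1(B)\otimes\cO_S\to G\to B\to0
\]
of $B=\bigoplus B_i$. This $B$ is torsion-free of rank one on a nodal curve. It is thus a limit of line bundles on that curve, and these extend to nearby smooth curves. The universal extensions of the resulting line bundles are semistable and satisfy $(*)$.

Finally, $E[1]$ is the image of $A$ under the spherical twist along $\cO_S$ \cite{ST}. So the symplectic form, which is the Yoneda pairing up to scale, can be computed on $\Ext^1(A,A)$. The last assertion follows from the multiplicativity of the local-to-global spectral sequence.
\end{proof}

\subsection{Construction of \texorpdfstring{$F_+$}{F+} from a surface}

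Let $\Sigma$ be adapted to $\ell$, and let $Z=\Bl_\sC Y$. The preimage $\iota:\widetilde\Sigma\hookrightarrow Z$ of $\Sigma$ is its blow-up at $\Sigma\cap\sC$, and it is fibred by the curves $\Gamma_t$. Write $\Gamma=\Sigma\cap S$.

\begin{lemma}\label{lem:plus}
Let $\cA\to\widetilde\Sigma$ be a line bundle which is regular on every $\Gamma_t$. Put $E=\ker(f^*f_*\cA\to\cA)$ and $F=E(mH)$.
\begin{enumerate}
\item The sheaf $F$ is a vector bundle on $Z$, and $F|_S=F_{\Gamma,\cA|_\Gamma}$.
\item The space $H^1(\sEnd_0(F))$ injects into the space of first-order deformations of $(\Sigma,\cA)$, compatibly with restriction to $S$.
\item We have $\disc(F)=-2n(\chi(\cA)-r)\,S\cdot H+2r\,\iota_*c_1(\cA)-(r-1)n^2H^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By base change, $f_*\cA$ is locally free of rank $r$ and the evaluation map is onto. The kernel of a surjection from a vector bundle to a line bundle on a Cartier divisor is locally free, and $\cA$ is flat over $\PP^1$. This gives (i). Part (iii) is Riemann--Roch, with $\deg f_*\cA=\chi(\cA)-r$.

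Serre duality on each $S_t$ gives $H^1(E^*|_{S_t})=H^2(E^*|_{S_t})=0$ and $f_*E^*=(f_*\cA)^*$. So for a first-order deformation $E_\epsilon$ the sheaf $f_*E_\epsilon^*$ is locally free. The cokernel $\cA_\epsilon$ of $E_\epsilon\to f^*(f_*E_\epsilon^*)^*$ is then a flat deformation of $\cA$. It is a line bundle on a deformation of $\widetilde\Sigma$, which comes from $Y$ because $H^1(\cO_Z)=0$ and $H^0(Z,nH)=H^0(Y,nH)$. We recover $E_\epsilon$ as $\ker(f^*f_*\cA_\epsilon\to\cA_\epsilon)$, which proves (ii).
\end{proof}

\section{Extending line bundles from curves to surfaces}\label{sec:extension}

In this section and in Section \ref{sec:beta}, the integer $n$ is large. The word ``bounded'' and the symbol $O(\cdot)$ refer there to $n\to\infty$ with $(Y,S,H)$ fixed.

\subsection{The obstruction map}\label{sec:obstruction}

Let $\Sigma\in|nH|$ be smooth, and let $\Gamma=\Sigma\cap S_t$ be integral with at most one node. Put
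\[
N=\cO_\Sigma(nH)\cong K_\Sigma(\Gamma),\qquad V=H^0(\Sigma,N),\qquad R=H^2(\Sigma,\Gamma).
\]
The space $V$ is the tangent space to $|nH|$. It is also the step $\Fil^2$ of the Hodge filtration on $R_\CC^*=H^2(\Sigma\setminus\Gamma,\CC)$, so each $\nu\in R_\CC$ restricts to a functional $\nu|_V$. The weights are at most $3$ when $\Gamma$ is smooth, so in that case $V\cap\overline V=0$ and $R_\R\to V^*$ is onto. The sequence
\[
0\to H^0(K_\Sigma)\xrightarrow{\ s_t\ }V\to H^0(\omega_\Gamma)\to0
\]
embeds $H^1(\cO_\Gamma)$ in $V^*=H^2(\cO_\Sigma(-\Gamma))$.

Let $\widetilde\Pic=\mathbb H^2(\Sigma,[\Z_\Sigma\to\cO_\Gamma])$, the complex being in degrees $0$ and $1$. Compare this complex with $\Z_\Sigma$ and with the exponential complexes $[\Z_\Gamma\to\cO_\Gamma]$ and $[\Z_\Sigma\to\cO_\Sigma]$. This gives exact sequences
\begin{equation}\label{eq:pic}
\begin{gathered}
0\to H^1(\cO_\Gamma)\to\widetilde\Pic\xrightarrow{\ c_1\ }H^2(\Sigma,\Z)\to0,\\
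0\to R_\Z\to\widetilde\Pic\to\Pic\Gamma,\qquad\qquad
\Pic\Sigma\to\widetilde\Pic\xrightarrow{\ o\ }V^*.
\end{gathered}
\end{equation}
With suitable sign conventions, $o$ is the inclusion on $H^1(\cO_\Gamma)$ and is $\nu\mapsto\nu|_V$ on $R_\Z$.

A line bundle $M$ on $\Gamma$ has a lift $\widetilde M\in\widetilde\Pic$ exactly when its degree is that of an integral class on $\Sigma$. If
\begin{equation}\label{eq:extend}
o(\widetilde M)+\nu|_V=0\qquad\text{for some }\nu\in R_\Z,
\end{equation}
then $M$ extends to $\Sigma$, with Chern class $c_1(\widetilde M)$ plus the image of $\nu$.

The same complexes can be formed for a germ of a family of pairs, possibly over a non-reduced base, and \eqref{eq:pic} is functorial under base change. In particular, a holomorphic family of line bundles $M$ of such a degree lifts locally, and $o(\widetilde M)$ is then a holomorphic section of the bundle $V^*$.

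\subsection{The infinitesimal variation of Hodge structure}

Now let $\Gamma=\Sigma\cap S$ be smooth, and put $\cT=T_Y(-\log S)$. Denote by $\partial$ the coboundary maps of the twists of
\[
0\to T_\Sigma(-\log\Gamma)\to\cT|_\Sigma\to N\to0.
\]
As $\Sigma$ moves in the direction $\alpha'\in V$, the Gauss--Manin derivative of $\alpha\in\Fil^2$ is, modulo $\Fil^2$, the symmetric product
\[
\alpha\cdot\alpha'=\partial(\alpha\alpha')\in H^1(\Omega_\Sigma(\log\Gamma))=\Fil^1/\Fil^2 .
\]
The ordinary normal sequence gives in the same way a product $\mu:H^0(K_\Sigma)\times V\to H^1(\Omega_\Sigma)$. The map $H^1(\Omega_\Sigma)\to H^1(\Omega_\Sigma(\log\Gamma))$ has one-dimensional kernel and sends $\mu(\eta,\alpha)$ to $(s\eta)\cdot\alpha$.

\begin{prop}\label{prop:ivhs}
Fix $c>0$. For large $n$ and general $\Sigma\in|nH|$:
\begin{enumerate}
\item the cone $\{\alpha\in V:\dim\mu(H^0(K_\Sigma),\alpha)<cn^2\}$ has bounded dimension, the bound depending on $c$;
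\item the cone $\{\alpha\in V:\alpha\cdot\alpha=0\}$ has dimension $O(n^2)$;
\item $\dim(\alpha\cdot V)>n/3$ for every non-zero $\alpha\in V$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) is \cite[Proposition 5]{Voi}. It applies because $Y$ is uniruled, $H^2(\cO_Y)=0$ and $H^2\cdot K_Y<0$.

For (ii) we follow Voisin and degenerate $\Sigma$ to the determinant of a general symmetric $n\times n$ matrix of sections of $H$. Its set of nodes $W$ misses $S$. The limit of the space of bilinear forms $\langle\lambda,\mu(\cdot,\cdot)\rangle$, $\lambda\in H^1(\Omega_\Sigma)$, contains the evaluation of the product at each node \cite[Lemma 7]{Voi}. So the cone $\{\eta:\mu(\eta,s\eta)=0\}$ specialises into $H^0(\cI_W(K_Y+nH))$, which has dimension $O(n^2)$ \cite[Corollary 3]{Voi}. Up to the identification $\alpha=s\eta$, this cone is cut out of the one in (ii) by $g+1=O(n^2)$ homogeneous equations. This proves (ii).

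For (iii), note that $\cT$ is an extension of $T_S$ by $\Omega^2_Y$. Hence $H^0(\cT)=0$, and so $H^0(\cT|_\Sigma)=0$ and $\kappa=\partial\alpha\neq0$. Let $I\subset\operatorname{Sym}H^0(Y,H)$ be the annihilator of $\kappa$. Since $\tau\,\partial\alpha=\alpha\,\partial\tau$, the ideal $I$ contains every form $\tau$ with $\partial\tau=0$. So $I_{n+p}$ is base point free, where $p$ is fixed so that $\cT(pH)$ is globally generated.

Suppose that $I_n$ has codimension at most $n/3$. By Macaulay's theorem the same holds for $I_{n+p}$. By \cite{Gre}, a base point free space of forms of codimension $e$ generates all forms $e$ degrees higher. Thus $I$ contains all forms of degree $n'=n+p+\lfloor n/3\rfloor$. By Serre vanishing, the Serre dual of $H^1(T_\Sigma(-\log\Gamma))$ equals $\partial H^0(N^2\otimes K_\Sigma)$, and $H^0(N^2\otimes K_\Sigma)$ is spanned by products $\tau\tau'$ with $\tau$ of degree $n'$. But $\langle\kappa,\partial(\tau\tau')\rangle=\langle\tau\kappa,\partial\tau'\rangle=0$, so $\kappa=0$, a contradiction.
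\end{proof}

We use (i) for finitely many values of $c$, none depending on $n$. Fix an admissible $\ell$. Let $U\subset|nH|$ be a dense Zariski open set of surfaces $\Sigma_u$ which are adapted to $\ell$ and satisfy Proposition \ref{prop:ivhs} for these values. After shrinking $U$, the map $u\mapsto\Sigma_u\cap S$ is a topological fibration over a Zariski open subset of $|nH|_S|$. Its fibres $U_\Gamma$ are Zariski open in affine spaces and have tangent spaces $sH^0(K_\Sigma)$.

\subsection{Monodromy}

Let $H_\van\subset H^2(\Sigma)$ be the vanishing cohomology and $R_\van\subset R$ its preimage. Then $R_\van$ has bounded codimension in $R$, and
\[
0\to H^1(\Gamma)\to R_\van\to H_\van\to0
\]
is exact. Let $G$ be the Zariski closure of the monodromy of $U_\Gamma$ on $R_{\van,\CC}$. It acts trivially on $H^1(\Gamma)$.

\begin{lemma}\label{lem:monodromy}
The group $G$ contains every automorphism of $R_{\van,\CC}$ which is the identity on $H^1(\Gamma)$ and is special orthogonal on $H_\van$.
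\end{lemma}

\begin{proof}
The group $G$ is normalised by the monodromy of $U$. Suppose that its image in $O(H_\van)$ were finite. By the theorem of the fixed part, the Hodge structure on $H_\van$ would be locally constant along $U_\Gamma$. Then $sH^0(K_\Sigma)$ would lie in the cone of Proposition \ref{prop:ivhs}(i), which is impossible.

The monodromy of $U$ on $H_\van$ is finite or Zariski dense in the orthogonal group \cite[Th\'eor\`eme 4.4.1]{Del}. Hence the image of $G$ is an infinite normal subgroup of $O(H_\van)$, and it contains $SO(H_\van)$.

The kernel of $G\to O(H_\van)$ is an $SO(H_\van)$-submodule of $\Hom(H_\van,H^1(\Gamma))$, so it equals $\Hom(H_\van,Q)$ for a subspace $Q\subset H^1(\Gamma,\CC)$. By normality, $Q$ is invariant under the monodromy of the curves in $|nH|_S|$, which acts irreducibly. It remains to exclude $Q=0$.

In that case $G$ is reductive, and its invariants in $R_\van^*$ map isomorphically onto $H^1(\Gamma)^*$. They form a constant mixed Hodge substructure, by the theorem of the fixed part \cite{SZ}. Its $\Fil^2$ is a $g$-dimensional space of elements $\alpha\in V$ which extend to flat sections of $\Fil^2R^*_\van$ along $U_\Gamma$. For these, $\mu(H^0(K_\Sigma),\alpha)$ has bounded dimension. This again contradicts Proposition \ref{prop:ivhs}(i).
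\end{proof}

\subsection{Non-degenerate real solutions}

Over the universal cover $\widehat U$ of $U_\Gamma$, consider the real-analytic vector bundle $\Lambda$ with fibres
\[
\Lambda_u=\{\nu\in R_\R:\nu|_{V_u}=0\}.
\]
Projection identifies $\Lambda_u$ with the space of real $(1,1)$-classes $\lambda$ on $\Sigma_u$ such that $\lambda\cdot\Gamma=0$. If $\nu\in R_\CC$ vanishes on $V_u$, then the derivative at $u$ of the section $\nu|_V$ over $U$ is the symmetric form
\[
q_\nu(\alpha,\alpha')=\langle\nu,\alpha\cdot\alpha'\rangle .
\]

The next proof uses monodromy to separate the Hodge filtration from its conjugate. The same device is used for Betti maps in \cite{ACZ}.

\begin{prop}\label{prop:nondeg}
Let $z\in\CC^*$, and let $\TT_0\subset H^0(\Gamma,N)$ be a real subspace which spans it over $\CC$. Let $\TT_u\subset V_u$ be its preimage. For all $(u,\nu)\in\Lambda$ outside a null set:
\begin{enumerate}
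\item $\nu$ lies in no rational hyperplane of $R_\R$;
\item $\operatorname{Re}(zq_\nu)$ is non-degenerate on $\TT_u$.
\end{enumerate}
\end{prop}

\begin{proof}
The manifold $\Lambda$ is connected. So it suffices to show that each of the countably many real-analytic equations to be avoided fails somewhere.

(i) The span of all the $\Lambda_u$ is monodromy invariant and contains a vector of $R_\van\setminus H^1(\Gamma)$. By Lemma \ref{lem:monodromy} it contains $R_\van$. Since $\Lambda_u+R_{\van,\R}=R_\R$, it is all of $R_\R$.

(ii) Suppose that the form is always degenerate. Put $\Phi_u=\{\nu\in R_{\van,\CC}:\nu|_{V_u}=0\}$. The complexification $\TT_\CC\subset V\oplus\overline V$ of $\TT_u$ is the preimage of $\TT_0\otimes\CC$, and it projects onto both summands. For $(\nu,\nu')\in\Phi\oplus\overline\Phi$, consider on $\TT_\CC$ the form
\[
B_{\nu,\nu'}=zq_\nu\oplus\overline{zq_{\overline{\nu'}}}.
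\]
Our assumption says that $B_{\nu,\nu}$ is degenerate whenever $\nu$ is real.

These definitions still make sense if the first summand is taken at $u$ and the second at another point $u'$. The condition $\Phi_u+\overline{\Phi_{u'}}=R_{\van,\CC}$ defines a connected open neighbourhood of the diagonal in $\widehat U\times\overline{\widehat U}$. Over it, the spaces $\Phi_u\cap\overline{\Phi_{u'}}$ form a holomorphic vector bundle. The points with $u'=u$ and $\nu$ real form a maximal totally real submanifold of the total space, so $B_{\nu,\nu}$ is degenerate everywhere on it.

Now fix $u$, and let $u'$ be a translate of $u$ by a deck transformation with monodromy $\gamma$. We find that $B_{\nu,\gamma^{-1}\nu}$ is degenerate for all $\nu\in\Phi\cap\gamma\overline\Phi$, provided that $\Phi+\gamma\overline\Phi=R_{\van,\CC}$. By Zariski density this holds for all $\gamma\in G$ near the identity.

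Write $\nu^2$ for the self-intersection of the image of $\nu$ in $H_\van$. A non-zero real $\nu_0\in\Phi$ has $\nu_0^2<0$. By Lemma \ref{lem:monodromy}, any two vectors near $\nu_0$ with the same square differ by some $\gamma\in G$ near the identity. Hence $B_{\nu,\nu'}$ is degenerate along the irreducible quadric
\[
\mathcal Q=\{\nu^2=\nu'^2\}\subset\Phi\oplus\overline\Phi,
\]
which has rank $2h^{1,1}_\van$.

Regard $B$ as a bilinear map $\TT_\CC\times\TT_\CC\to(\Phi\oplus\overline\Phi)^*$. Up to constants and a kernel of bounded dimension, it is the sum of the product on $V$ and its conjugate. On a small open subset of $\mathcal Q$, choose a nowhere zero holomorphic kernel vector $w$ such that $[w]$ has constant rank. Let $\Xi\subset\PP(\TT_\CC)$ be the image of $[w]$. Differentiating $B_{\nu,\nu'}(w,w)=0$ shows that $B(w,w)$ is conormal to $\mathcal Q$.

If $B(w,w)\not\equiv0$, then the Gauss map of $\mathcal Q$ factors through $\Xi$, and so $2h^{1,1}_\van-2<2\dim V$. This is false, because $h^{1,1}_\van\sim\frac23n^3H^3$ and $\dim V\sim\frac16n^3H^3$. Therefore $B(w,w)\equiv0$, and $\dim\Xi=O(n^2)$ by Proposition \ref{prop:ivhs}(ii).

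The pairs $(\nu,\nu')$ that have a given $w$ in the kernel form a linear subspace of codimension $\rk B(w,\cdot)$. Since $\mathcal Q$ is a hypersurface,
\[
\rk B(w,\cdot)\leq\dim\Xi+1\qquad\text{for }[w]\in\Xi.
\]
So both components of $w$ lie, up to conjugation, in the cone of Proposition \ref{prop:ivhs}(i) for a fixed $c$. Hence $\dim\Xi$ is bounded. By the same inequality $\rk B(w,\cdot)$ is bounded, contradicting Proposition \ref{prop:ivhs}(iii).
\end{proof}

\section{Local freeness}\label{sec:free}

Lemma \ref{lem:plus} requires regularity on every curve of the pencil. For $r\geq3$ the irregular line bundles on a curve have codimension at least two. We show that this codimension persists in the families we need.

\subsection{Linear families of irregular sheaves}

We use the following theorem of Ax \cite{Ax} (see also \cite{Kir}). Let $G$ be a semi-abelian variety and $\Delta\subset\Lie G$ an irreducible analytic germ. Let $G'$ be the smallest algebraic subgroup having a coset that contains $\exp\Delta$. Then the Zariski closure of $\{(x,\exp x):x\in\Delta\}$ has dimension at least $\dim\Delta+\dim G'$.

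\begin{lemma}\label{lem:ax}
Let $C$ be an integral curve of arithmetic genus $g\geq6$, smooth except for at most one node, with normalisation $\widetilde C$. Let $A$ be torsion-free of rank one on $C$ with $\chi(A)=r\geq3$, and let $\beta:\Theta\to H^1(\cO_C)$ be a linear map. Suppose that $A\otimes\exp\beta(\xi)$ is irregular for all $\xi$ in a hypersurface germ $\Delta\subset\Theta$. Then there is an abelian subvariety $J'\subset\Pic^0\widetilde C$ of codimension at least $g/3$ such that $\Theta\to H^1(\cO_{\widetilde C})/\Lie J'$ has rank at most one.
\end{lemma}

\begin{proof}
Let $C'$ be $C$ or $\widetilde C$, of arithmetic genus $g'$. Call a subset of $\Pic C'$ \emph{thin} if it is a translate of the image of a map
\[
(C'_{\rm reg})^e\to\Pic C',\qquad(x_i)\mapsto\cO\bigl(\textstyle\sum\pm x_i\bigr),\qquad e\leq g'-2.
\]

An irregular line bundle $M$ on $C'$ has $H^1(M\otimes\cI_x)\neq0$ for some point $x$. Suppose that $x$ is smooth and that the dual section of $\omega_{C'}\otimes M^{-1}(x)$ does not vanish at a node. Then $M=\omega_{C'}(x-D)$ with $D$ effective of degree $g'-r$, so $M$ lies in a fixed thin set. Otherwise $C'$ is nodal, with preimages $x',x''$ of the node, and the pull-back of $M$ twisted by $-x'$ is irregular on $\widetilde C$.

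An irregular sheaf which is not locally free is the direct image of a line bundle $M$ on $\widetilde C$. Either $M$ is irregular, or $H^1(M(-x'-x''))\neq0$. In the second case $M=K_{\widetilde C}(x'+x''-D)$ with $\deg D=g(\widetilde C)-r+1$, which is again a thin condition.

After replacing $\Delta$ by a smooth connected piece, we may thus assume that $\exp\beta(\Delta)$ lies in a thin subset $W$ of $G=\Pic^0C'$, for one of the two choices of $C'$. Let $G'$ be as in Ax's theorem, and let $c$ be its codimension. The image of $\Delta$ in $\Lie G$ has codimension at most one in the image of $\Theta$. So $W$ meets a coset of $G'$ in dimension at least $g'-c-1$. In particular $c\geq1$.

We now argue as one does for abelian subvarieties of $W_d(C)$, cf.\ \cite{AH}. A fibre of $(C'_{\rm reg})^e\to G/G'$ has a component of dimension at least $g'-c-1>e-c$. The differential is nowhere surjective along this component. So at each of its points, some non-zero invariant form on $G/G'$ gives a section of $\omega_{C'}$ vanishing at all the $x_i$. Such tuples form a family of dimension at most $c-1$, and hence $c\geq g'/2$.

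The image $J'$ of $G'$ in $\Pic^0\widetilde C$ therefore has codimension at least $g/2-1\geq g/3$. The linear map in the statement is constant on the hypersurface $\Delta$, so it has rank at most one.
\end{proof}

\subsection{The linearised normal function}\label{sec:beta}

Fix a linear subspace $P_0\cong\PP^3$ with $\ell\subset P_0\subset P$, and let $u\in U_\Gamma$ and $t\in\ell$. If $\Gamma_t$ is smooth, put $\Theta_t=T_tP_0$ and $V^0=V$. If it is nodal, let $\Theta_t\subset T_tP_0$ and $V^0\subset V$ consist of the sections vanishing at the node. Since the node is not on $\sC$, the nodal curves form a smooth surface in $P_0$ near $t$, with tangent plane $\Theta_t$. In both cases
\[
V^0/s_tH^0(K_\Sigma)=H^0(K_{\widetilde\Gamma_t}).
\]
Hence $H^2(\Sigma,\Gamma_t;\R)\to(V^0)^*$ is onto, that is, $V^0\cap\overline{V^0}=0$.

Any real $(1,1)$-class $\lambda$ with $\lambda\cdot\Gamma=0$ has a lift $\nu\in H^2(\Sigma,\Gamma_t;\R)$ vanishing on $V^0$. Define
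\[
\beta_{\lambda,t}:\Theta_t\to H^1(\cO_{\widetilde\Gamma_t})
\]
as the derivative of $\nu|_{V^0}$ as $t$ moves equisingularly. Explicitly, $\langle\beta_{\lambda,t}(\xi),\omega\rangle=\langle\nu,\nabla_\xi\alpha\rangle$, where $\alpha$ is a holomorphic section of $V^0$ with residue $\omega$ at $t$. Two choices of $\nu$ differ by a class in $H^1(\Gamma_t)$ that vanishes on $\widetilde\Gamma_t$, so they give the same map.

\begin{prop}\label{prop:rank}
All $(u,\lambda)\in\Lambda$ outside a null set have the following property. For every $t\in\ell$ and every abelian subvariety $J'\subset\Pic^0\widetilde\Gamma_t$ of codimension at least $g/3$, the map $\beta_{\lambda,t}$ has rank at least two modulo $\Lie J'$.
\end{prop}

\begin{proof}
Divide the triples $(u,\lambda,t)$ into three manifolds, according to whether $S_t=S$, or $\Gamma_t$ is another smooth curve, or $\Gamma_t$ is nodal. Each has real dimension at most $\dim\Lambda+2$. Locally, $J'$ is determined by one of countably many rational subspaces of $H^1(\widetilde\Gamma_t)$, and for each of these the failures form a real-analytic subset. It suffices to show that this subset has real codimension at least three in each fibre of $(u,\lambda,t)\mapsto(t,\Gamma_t)$.

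So fix $t$, the curve $C=\Gamma_t$ and $J'$. Let $U'\subset U_\Gamma$ consist of the surfaces that cut out $C$ on $S_t$. Its tangent space is $s_tK'$, where $K'\subset H^0(K_\Sigma)$ has codimension at most $g$. Let $a$ be the sum of $h^0(\Omega_Y(-K_Y))$ and the bound in Proposition \ref{prop:ivhs}(i) for $c=2d$.

Choose a plane $\Theta'\subset\Theta_t$. Inside the annihilator of $\Lie J'$ in $H^0(K_{\widetilde C})$, choose a subspace $Q$ of dimension $a+4$ such that the multiplication
\[
\Theta'\otimes Q\to H^0(C,N(C))
\]
is injective. This can be done one basis vector at a time. Indeed, the $\omega$ with $\xi\omega\in\Theta'Q$ for some $\xi\neq0$ form a set of dimension at most $2\dim Q+1<g/3$.

For $\zeta=\sum\xi_i\otimes\omega_i\in\Theta'\otimes Q$, put $y(\zeta)=\sum\nabla_{\xi_i}\alpha_i$. Locally on $U'$ we may take this to be a holomorphic section of $\Fil^1$, linear in $\zeta$. Modulo $\Fil^2$, it is the coboundary of $\sum\xi_i\omega_i$ for the sequence
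\[
0\to T_\Sigma(-\log C)\otimes N\to T_\Sigma\otimes N\to N'_C\otimes N\to0,
\]
where $N'_C\subset\cO_C(C)$ is the equisingular normal sheaf. The kernel of this coboundary has dimension at most $h^0(T_\Sigma\otimes N)=h^0(\Omega_\Sigma(-K_Y))$. For large $n$ this equals $h^0(\Omega_Y(-K_Y))$, by the conormal sequence. Put
\[
\mathcal K_u=\{\zeta:\langle\beta_{\lambda,t},\zeta\rangle=0\text{ for all }\lambda\in\Lambda_u\}
=\{\zeta:y(\zeta)\in V^0\oplus\overline{V^0}\}.
\]

We claim that $\dim\mathcal K_u\leq a$ outside real codimension three in $U'$. Suppose not, and take a general fibre of $u\mapsto\mathcal K_u$ on a stratum of codimension at most two. This is a real submanifold $U''\subset U'$ of bounded codimension, on which $\mathcal K_u$ is a constant space $\mathcal K$ of dimension greater than $a$.

For $\zeta\in\mathcal K$, write $y(\zeta)=y_1+\overline{y_2}$, with $y_1,y_2$ smooth sections of $V^0$ over $U''$. Let $v$ be a $(1,0)$-vector in the complex tangent space $TU''\cap iTU''$. Since $y$ and $V^0$ are holomorphic,
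\[
\overline{\nabla_vy_2}=-\nabla_{\bar v}y_1\in V^0.
\]
So $\nabla_vy_2\in\overline{V^0}\cap\Fil^1$. This space has dimension at most $g$, because $\overline{H^0(K_\Sigma)}\cap\Fil^1=0$.

Write $v=s_t\eta$. The Kodaira--Spencer class of $v$ comes from the coboundary of $\eta$ in $H^1(T_\Sigma(-C))$. Hence the class of $\nabla_vy_2$ in $H^1(\Omega_\Sigma(\log C))$ is the image of $\mu(\eta,y_2)$. As $\eta$ ranges over a subspace of codimension at most $g+O(1)$, we get
\[
\dim\mu(H^0(K_\Sigma),y_2)\leq2g+O(1)<2dn^2.
\]
So the antilinear map $\zeta\mapsto y_2$ takes $\mathcal K$ into the cone of Proposition \ref{prop:ivhs}(i). Its kernel has dimension at most $h^0(\Omega_Y(-K_Y))$. Thus $\dim\mathcal K\leq a$, a contradiction which proves the claim.

Where $\dim\mathcal K_u\leq a$, the complexification of $\lambda\mapsto\beta_{\lambda,t}$ has image of codimension at most $a$ in $(\Theta'\otimes Q)^*$. The matrices of rank at most one have codimension $a+3$ in that space. Their preimage therefore has complex codimension at least three in $\Lambda_u\otimes\CC$, and real codimension at least three in $\Lambda_u$.
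\end{proof}

\subsection{Line bundles with large Chern class}

From now on $n$ is fixed, and asymptotic notation refers to $j\to\infty$. Let $(u_0,\lambda)$ have the property in Proposition \ref{prop:rank}. Consider:
\begin{itemize}
\item points $u_j\to u_0$ in $U$, with surfaces $\Sigma_j$, and $3$-planes $P_j\to P_0$ containing $\ell$;
\item a convergent sequence of subsets $D_j\subset\sC\cap\Sigma_j$, with $D_j$ contained in every member of $P_j$;
\item line bundles $\cL_j\to\Sigma_j$ such that $c_1(\cL_j)/\rho_j\to\lambda$ for some real numbers $\rho_j\to\infty$.
\end{itemize}
For $t\in P_j$ near $\ell$, put $A_{j,t}=\cL_j|_{\Sigma_j\cap S_t}(D_j)$, and assume that $\chi(A_{j,t})=r\geq3$.

\begin{prop}\label{prop:codim}
For large $j$, the set of $t\in P_j$ such that $A_{j,t}$ is irregular has codimension at least two at every point of $\ell$.
\end{prop}

\begin{proof}
Otherwise, along a subsequence, this set has codimension at most one at points $t_j\to t_0\in\ell$. We pass freely to further subsequences. Put $b_j=(u_j,t_j)$, and consider the curves $\Gamma_b$ for $b$ near $b_0=(u_0,t_0)$ in $U\times P$.

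Choose a holomorphic family of line bundles $M_b\to\Gamma_b$ of the same degree as the $\cL_j$, and a lift $\widetilde M$. Choose lifts $\nu_j\in H^2(\Sigma_0,\Gamma_{b_0};\Z)$ of $c_1(\cL_j)-c_1(\widetilde M)$, of size $O(\rho_j)$. By \eqref{eq:pic}, for $b\in\{u_j\}\times P_j$ near $b_0$,
\begin{equation}\label{eq:phi}
\cL_j|_{\Gamma_b}=M_b\otimes\exp\phi_j(b),\qquad
\phi_j=-o(\widetilde M)-\nu_j|_V\in H^1(\cO_{\Gamma_b}).
\end{equation}
We are free to change $\nu_j$ by an element of $H^1(\Gamma_{b_0},\Z)$ of size $O(\rho_j)$. Trivialise $V^*$ holomorphically, compatibly with its subbundle $H^1(\cO_{\Gamma_b})$.

\emph{Case 1: $\Gamma_{b_0}$ is smooth.} Adjust $\nu_j$ so that $\phi_j(b_j)$ is bounded. Then $\nu_j/\rho_j$ converges to a lift $\nu$ of $\lambda$ which vanishes on $V_{b_0}$. Take convergent charts $\xi\mapsto b_j(\xi)$ on $\{u_j\}\times P_j$, centred at $b_j$. By \eqref{eq:phi}, $\phi_j(b_j(\xi/\rho_j))$ converges locally uniformly to a constant minus $\beta_{\lambda,t_0}(\xi)$.

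\emph{Case 2: $\Gamma_{b_0}$ is nodal.} Near the node the family is $\{xy=\delta(b),\ |x|,|y|\leq1\}$, with $d\delta|_\ell\neq0$. Identify $H^1(\cO_{\Gamma_b})$ with $\CC^g$ using normalised differentials, the first $a$-cycle being the vanishing cycle.

We recall the standard description of this degeneration \cite[Chapter III]{Fay}. The periods are the basis vectors $e_1,\dots,e_g$, holomorphic functions $\tau_2,\dots,\tau_g$ of $b$ and, where $\delta\neq0$,
\[
\tau_1=\frac{\log\delta}{2\pi i}\,e_1+\text{(holomorphic)}.
\]
All but $\tau_1$ come from $H^1(\Gamma_{b_0},\Z)$. Let $p=(x,y)$ be a point other than the node. Its Abel--Jacobi image $\mathsf a(p,b)$, relative to a fixed section $p_0$, is represented by $\frac{\log x}{2\pi i}e_1$ or by $-\frac{\log y}{2\pi i}e_1$, plus a holomorphic function of $(x,y,b)$. Where $\delta=0$, the vector $e_1$ spans the kernel of $H^1(\cO_{\Gamma_b})\to H^1(\cO_{\widetilde\Gamma_b})$.

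Restrict to the smooth slices $\{\delta=\delta(b_j)\}\subset\{u_j\}\times P_j$, with convergent charts $b_j(\xi)$ centred at $b_j$. A point $(x,y)$ of $\Gamma_{b_j}$ defines a section over the whole slice.

If $\delta(b_j)\neq0$, expand $\phi_j(b_j)$ in the real basis of periods. Since $|\tau_1|\to\infty$ and $\tau_1/|\tau_1|\to ie_1$, all coefficients are $O(\rho_j)$ and that of $\tau_1$ is $o(\rho_j)$. Write the latter as $n_j+\theta_j$ with $n_j\in\Z$ and $0\leq\theta_j<1$, and let $p_j$ be the point with $x=|\delta(b_j)|^{\theta_j}$. If $\delta(b_j)=0$, use $ie_1$ in place of $\tau_1$, put $n_j=0$, and choose $p_j$ on one of the two branches so that its logarithmic term equals the $ie_1$-component. In either case, absorb the integer parts of the other coefficients into $\nu_j$.

Then $\psi_j=\phi_j-n_j\tau_1-\mathsf a(p_j,\cdot)$ is bounded at $b_j$, and on the slice
\[
\cL_j|_{\Gamma_b}=M_b(p_j-p_0)\otimes\exp\psi_j(b).
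\]
There $\psi_j-\phi_j$ is a constant multiple of $e_1$ plus a holomorphic function of size $o(\rho_j)$. It follows that $\nu=\lim\nu_j/\rho_j$ vanishes on $V^0_{b_0}$. It also follows that $\psi_j(b_j(\xi/\rho_j))$ converges to an affine function on $\Theta_{t_0}$, whose linear part is $-\beta_{\lambda,t_0}$ modulo $e_1$. The sheaves $\cO(p)=\cI_p^*$ form a flat family of torsion-free sheaves even as $p$ tends to the node \cite{Knu}.

\emph{Conclusion.} In both cases, the sheaves $A_{j,t}$ at $b_j(\xi/\rho_j)$ converge within a fixed flat family to $A\otimes\exp\beta(\xi)$. Here $A$ is torsion-free of rank one on $\Gamma_{b_0}$, and $\beta$ is a linear lift of $-\beta_{\lambda,t_0}$.

For each $j$, the irregular $\xi$ form an analytic set of codimension at most one at the origin. For large $j$ it therefore meets any given sphere about the origin in any given complex $2$-plane. Irregularity is a closed condition, so the same is true of the analytic set $\{\xi:A\otimes\exp\beta(\xi)\text{ is irregular}\}$. This set thus contains a hypersurface germ. Lemma \ref{lem:ax} now contradicts the choice of $(u_0,\lambda)$.
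\end{proof}

\section{Proof of Theorems \ref{thm:key} and \ref{thm:main}}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:key}}

Fix an admissible pencil $\ell$, with base curve $\sC_0$. By Lemma \ref{lem:admissible}, it suffices to prove the statement for almost every $\sC$ in some neighbourhood of $\sC_0$.

\medskip\noindent\emph{Step 1: the base point.}
Let $\iota_Y$ be the divisibility of $-K_Y$. By the Lefschetz theorem, the degrees on $\Gamma$ of integral classes on $\Sigma$ are the multiples of $\iota_Y$. Choose $0\leq k<\iota_Y$ with $k\equiv g-1+r$ modulo $\iota_Y$. Since $(-K_Y)^3$ is even and a positive multiple of $\iota_Y^3$,
\[
\dim P=\tfrac12(-K_Y)^3+2\geq k+3.
\]

Being $\omega_I$-Lagrangian, $L$ is maximal totally real, so no open piece of it lies in a proper complex-analytic subset. By Proposition \ref{prop:jac} we can choose $x_0=(\Gamma_0,A_0)\in L\cap\cM^\circ$ such that $U_{\Gamma_0}\neq\emptyset$ and $\pi|_L$ has constant rank near $x_0$.

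For $(\Gamma,\sC)$ near $(\Gamma_0,\sC_0)$, choose holomorphically a set $D(\Gamma,\sC)$ of $k$ points of $\Gamma\cap\sC$. After moving $x_0$ slightly, the system of anticanonical divisors through $D(\Gamma,\sC_0)$ has constant dimension for $\Gamma$ near $\Gamma_0$. It then contains a $3$-plane $P_\Gamma\supset\ell$ that varies holomorphically with $\Gamma$.

Put $\TT_0=d\pi(T_{x_0}L)$ and $\mathsf K=T_{x_0}L\cap H^1(\cO_{\Gamma_0})$. The space $\TT_0$ spans $H^0(\Gamma_0,N)$ over $\CC$. Since $L$ is $\omega_K$-Lagrangian, Proposition \ref{prop:jac} gives a $z\in\CC^*$ such that $\mathsf K$ is the annihilator of $\TT_0$ under $\operatorname{Re}(z\langle\cdot,\cdot\rangle)$.

Choose $(u_0,\nu)\in\Lambda$ satisfying Proposition \ref{prop:nondeg} for $(z,\TT_0)$ and Proposition \ref{prop:rank} for $P_0=P_{\Gamma_0}$. Let $\lambda\neq0$ be the corresponding $(1,1)$-class, and put $\TT=\TT_{u_0}$. The annihilator of $\TT$ in $V^*$ is $\mathsf K$. So Proposition \ref{prop:nondeg}(ii) says that
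\begin{equation}\label{eq:iso}
\TT\oplus\mathsf K\to V^*,\qquad(w,\kappa)\mapsto q_\nu(w,\cdot)+\kappa
\end{equation}
is an isomorphism.

\medskip\noindent\emph{Step 2: integral solutions.}
Let $\mathcal X$ be the germ at $(u_0,x_0)$ of the real-analytic manifold
\[
\{(u,x)\in U\times L:\ \Sigma_u\cap S=\pi(x)\}.
\]
By the constant rank theorem it has coordinates $(w,\kappa)\in\TT\oplus\mathsf K$ in which $u$ depends only on $w$. Lift to $\widetilde\Pic$ the universal family of line bundles near $A_0(-D(\Gamma_0,\sC_0))$. For $x=(\Gamma,A)$, let $o(w,\kappa,\sC)\in V^*$ be the obstruction of the lift of $A(-D(\Gamma,\sC))$. At the base point, its derivative in $\kappa$ is the inclusion $\mathsf K\subset V^*$.

Choose $\eta\in R_\R$ with $\eta|_{V_{u_0}}=-o(0,0,\sC_0)$. By Proposition \ref{prop:nondeg}(i) and Kronecker's theorem, there are integral classes
\[
\nu_j=\rho_j\nu+\eta+\epsilon_j,\qquad\rho_j\to\infty,\quad\epsilon_j\to0.
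\]
Consider $\Psi_j=o+\nu_j|_V$ in a local trivialisation of $V^*$. The section $\nu|_V$ vanishes at $u_0$, with derivative $q_\nu$. Hence
\[
\Psi_j(w/\rho_j,\kappa,\sC)\ \longrightarrow\ q_\nu(w,\cdot)+o(0,\kappa,\sC)-o(0,0,\sC_0)
\]
in $C^1$ on a fixed neighbourhood of $(0,0,\sC_0)$. The derivative of the limit in $(w,\kappa)$ at that point is \eqref{eq:iso}.

By the implicit function theorem there is a ball $\cN\ni\sC_0$ with the following property. For all large $j$ and all $\sC\in\cN$, the rescaled $\Psi_j$ has a unique zero in a fixed small ball. This zero is non-degenerate and depends real-analytically on $\sC$. Denote it by $(u_j(\sC),x_j(\sC))$. We may assume that each surface $\Sigma=\Sigma_{u_j(\sC)}$ is adapted to the pencil of $\sC$.

Write $x_j(\sC)=(\Gamma,A)$. By \eqref{eq:extend}, $A(-D(\Gamma,\sC))$ extends to a line bundle $\cL_j$ on $\Sigma$, with $c_1(\cL_j)=\rho_j\lambda+O(1)$. Let $\cA_j\to\widetilde\Sigma$ be its pull-back twisted by the exceptional curves over $D(\Gamma,\sC)$. Then $\cA_j|_\Gamma=A$.

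\medskip\noindent\emph{Step 3: local freeness.}
Let $\cN_j\subset\cN$ be the set of $\sC$ for which $\cA_j$ is irregular on some fibre. Consider the pairs $(u,\sC)$ for which the class $c_1(\cL_j)$ is algebraic on $\Sigma_u$ and some fibre is irregular. By the proper mapping theorem they form a closed complex-analytic set. So $\cN_j$ is a closed real-analytic subset of $\cN$. We show that it is proper for large $j$.

Apply Proposition \ref{prop:codim} to the solutions for $\sC_0$. If $\Gamma_j$ are their curves, we take $P_j=P_{\Gamma_j}$ and $D_j=D(\Gamma_j,\sC_0)$. Every surface in $P_j$ meets $\ell$, so the $t\in P_j$ at which $A_{j,t}$ is not a regular line bundle lie in a Zariski closed set of codimension at least two. This set misses $S$, because $x_j(\sC_0)\in\cM^\circ$. Hence there is a line in $P_j$ through $S$, close to $\ell$, which avoids it.

The base curve $\sC'$ of this line contains $D_j$, so $D(\Gamma_j,\sC')=D_j$. By uniqueness, $\sC'$ and $\sC_0$ give the same zero of $\Psi_j$, and so the same pair $(\Sigma,\cL_j)$. Thus $\sC'\notin\cN_j$.

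Discard finitely many $j$, and let $\sC\in\cN\setminus\bigcup_j\cN_j$. For every $j$, Lemma \ref{lem:plus} gives a vector bundle $F_j\to\Bl_\sC Y$ with $F_j|_S=x_j(\sC)\in L$.

\medskip\noindent\emph{Step 4: inelasticity and transversality.}
Let $v\in H^1(\sEnd_0(F_j))$ be a class whose restriction $\dot x$ to $S$ is tangent to $L$. By Lemma \ref{lem:plus}(ii), $v$ gives a first-order deformation of $(\Sigma,\cA_j)$, and hence a tangent vector $(\dot u,\dot x)$ to $\mathcal X$. Remove the twist by the exceptional curves and push forward to the deformed $\Sigma$. This shows that the deformed $A(-D)$ extends to a deformation of $\cL_j$.

By \eqref{eq:pic} over the dual numbers, $d\Psi_j(\dot u,\dot x)=0$. The zero of $\Psi_j$ is non-degenerate, so $\dot u=0$. Since $H^1(\cO_{\widetilde\Sigma})=0$, the deformation of $\cA_j$ is trivial too, and therefore $v=0$.

Thus restriction to $S$ is injective on $H^1(\sEnd_0(F_j))$, and its image meets the tangent space of $L$ trivially. As $F_j|_S$ is simple, the kernel of restriction is $H^1(\sEnd_0(F_j)(-S))$. Hence $F_j$ is inelastic. The image is then Lagrangian, so it is transverse to $L$.

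\medskip\noindent\emph{Step 5: the discriminant.}
We have $\lambda\cdot\Gamma=0$ and $\Gamma^2>0$ on $\Sigma$, so $\lambda^2<0$ by the Hodge index theorem. By Riemann--Roch, $\chi(\cA_j)=\frac12\rho_j^2\lambda^2+O(\rho_j)$. Lemma \ref{lem:plus}(iii) gives
\[
\disc(F_j)\cdot\kk_+=-n\lambda^2\,(S\cdot H\cdot\kk_+)\,\rho_j^2+O(\rho_j)\longrightarrow\infty .
\]
This completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:main}}

Choose $m_0$ so that $3m_0$ exceeds the constant of Theorem \ref{thm:key}, and so that $1+\frac12m_0^2d\geq e_0$ in Proposition \ref{prop:minus} for $Z_-$. That proposition shows that $\cM_-$ is non-empty. It is an immersed Lagrangian in a manifold of dimension $2g$, which proves (i).

The rotation $\rr$ identifies $\cM$ with the moduli space of irreducible ASD instantons of type \eqref{eq:type} on $S_-$. The holomorphic symplectic form of the latter becomes $\omega_I-i\omega_K$. So a small connected open set $O\subset\cM_-$ embeds as a submanifold $L\subset\cM$ which is Lagrangian for $\omega_I$ and $\omega_K$. It is real-analytic, because the complex structures of a hyper-K\"ahler manifold all induce the same real-analytic structure.

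The bundles on $Z_-$ lie in countably many algebraic families, so $\cM_-$ has a countable base of such sets $O$. Apply Theorem \ref{thm:key} to all of them, for all $r$ and $m$. For almost every $\sC$ and for each $O$, we obtain pairs $(F_{+,j},F_{-,j})$ with $F_{-,j}\in O$. They are asymptotically stable, inelastic, compatible and transverse, and $\disc(F_{+,j})\cdot\kk_+\to\infty$.

It remains to distinguish the glued bundles $\mathscr F_j\to X$. Fix $T$. The class $[\phi_T]$ is represented by a closed form which equals $d\theta\wedge\omega_\pm+\operatorname{Re}\Omega_\pm$ on each truncated half $S^1\times(Z_\pm\setminus S_\pm)$. Here $\omega_\pm$ represents $\kk_\pm$ and is a product form near the boundary \cite[\S2]{SEW}. Compute the discriminant with connections on $F_{\pm,j}$ that are pulled back from $S_\pm$ on tubular neighbourhoods containing that boundary. Only the terms $d\theta\wedge\omega_\pm$ contribute, and so
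\[
\langle\disc(\mathscr F_j)\cup[\phi_T],[X]\rangle
=2\pi\bigl(\disc(F_{+,j})\cdot\kk_++\disc(F_{-,j})\cdot\kk_-\bigr)+\text{const},
\]
where the constant involves the bundles only through their type \eqref{eq:type} on $S_\pm$. The second term is independent of $j$, since $O$ is connected. Hence these characteristic numbers tend to infinity, and a subsequence of the $\mathscr F_j$ consists of pairwise non-isomorphic $\PP U(r)$-bundles. This proves (ii).\qed

\end{document}
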